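\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dto}{\overset{d}{\to}}

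\title[A short proof of the membrane scaling limit]
{A short proof of the scaling limit of the membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipriani, Dan and Hazra showed that the rescaled discrete membrane model
converges to the continuum one, as a continuous function in $d=2,3$ and as a
distribution in $d\ge4$. We give a short proof of their three convergence
theorems that uses neither estimates of Green's functions nor error estimates
for finite differences. In finite volume it rests on the variational formula
for a Gaussian variance, the Poincar\'e inequality and one summation by parts.
The proof covers all bounded Lipschitz domains in $d=2,3$, and all Sobolev
exponents $s>d/2$ in $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The membrane model (MM) on a finite set $W\subset\Z^d$ is the random field
$(\varphi_x)_{x\in\Z^d}$ that vanishes outside $W$ and has, on $\R^W$, a
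density proportional to $\e^{-H(\varphi)}$. Here
\[
H(\varphi):=\frac12\sum_{x\in\Z^d}(\Delta_1\varphi_x)^2,\qquad
\Delta_1\varphi_x:=\frac1{2d}\sum_{y\sim x}(\varphi_y-\varphi_x).
\]
Unlike that of the discrete Gaussian free field, its covariance is not the
Green's function of a killed random walk. Its scaling limit therefore cannot be
read off from Donsker's theorem.

The limit was found by \citet{CD} in $d=1$ and by \citet{CDH} in $d\ge2$. The
latter work uses a different tool in each of three regimes. In $d=2,3$ it is
the gradient estimates of \citet{MS} for the discrete Green's function. On
bounded domains in $d\ge4$ it is the finite difference theory of
\citet{Thomee}, combined with a case analysis of the grid near the boundary and
with Weyl's law. In infinite volume it is Poisson summation. Later \citet{DS}
treated all dimensions and all positive powers of the Laplacian at once, for
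mollified fields on Lipschitz domains. They avoid Green's function estimates by
proving a sharp finite difference error bound under low regularity and applying
a tightness criterion in Besov spaces. Non-Gaussian models were studied by
\citet{Thoma}, who relies on \citet{CDH} to identify the limit.

We show that the discrete and continuum boundary value problems need not be
compared at all. The standard deviation of a linear functional of the MM is the
maximum of that functional over the ellipsoid $\{H\le1/2\}$. After rescaling,
these ellipsoids converge weakly to the unit ball of $H_0^2(D)$, and so the
variances converge (Proposition~\ref{prop:var}). The boundary requires no
discrete analysis. Indeed $H$ is a sum over the whole lattice, so weak limits
lie in $H^2(\R^d)$, and for such functions both boundary conditions follow from
vanishing outside $\overline D$. We obtain the following results.

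\begin{itemize}[label=$\spadesuit$,leftmargin=*]
\item In $d=2,3$ the interpolated field converges in the space of continuous
functions to a H\"older continuous Gaussian process (Theorem~\ref{thm:low}),
and its maximum converges. The cube of \citet{CDH} may be replaced by any
bounded Lipschitz domain.
\item In $d\ge4$ the field on a smooth bounded domain converges in $\cH^{-s}$
for every $s>d/2$ (Theorem~\ref{thm:high}). This contains the main result of
\citet{CDH}, which requires $s>s_d$ for an explicit $s_d\ge d/2+4$.
\item In $d\ge5$ the infinite volume field converges as a tempered distribution
(Theorem~\ref{thm:inf}). Here Parseval's identity and dominated convergence
are enough to compute the limit.
\end{itemize}

The ingredients have a history. Passing to the limit in difference equations by
energy bounds and compactness goes back to \citet{CFL}, who also considered the
bilaplacian. Proposition~\ref{prop:var} follows the pattern of the convergence
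of convex sets in \citet{Mosco}. For the cube in $d=2,3$, \citet{MS} observe
after their Corollary~1.4 that convergence of the Green's function needs
essentially only an energy bound and a compact embedding;
Section~\ref{sec:fdd} is a version of that observation. A spectral gap was used
to prove tightness, for $s>d$ and a related model, by \citet{CDH2}. In infinite
volume we keep the framework of \citet{CDH} and shorten the computation. The
price of the compactness argument is that it gives no rate of convergence for
the variances. We also do not treat the Besov topologies of \citet{DS}.

\medskip
\noindent\emph{Structure of the paper.}
Section~\ref{sec:var} contains the argument common to all dimensions.
Sections~\ref{sec:low}, \ref{sec:high} and~\ref{sec:inf} deal with the three
regimes in turn. Appendix~\ref{app} recalls the proof of a standard fact on
Sobolev spaces.

\subsection*{Notation}
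We put $\kappa:=1/(2d)$ and $h:=1/N$ with $N\in\mathbb N$. Constants $C$ may
vary from line to line and never depend on $h$. For grid functions
$u,v:h\Z^d\to\R$ let
\[
\la u,v\ra_h:=h^d\sum_{x\in h\Z^d}u(x)v(x),\qquad
\Delta_hu(x):=\sum_{i=1}^d\frac{u(x+he_i)+u(x-he_i)-2u(x)}{h^2},
\]
and $\|u\|_h^2:=\la u,u\ra_h$. Continuous functions are viewed as grid
functions by restriction. The step extension
$\bar u(t):=u(h\lfloor t/h\rfloor)$, with integer parts taken coordinatewise,
satisfies $\int_{\R^d}\bar u\bar v=\la u,v\ra_h$. The Fourier transform
\[
\cF_hu(\xi):=(2\pi)^{-d/2}h^d\sum_{x\in h\Z^d}\e^{-\iota x\cdot\xi}u(x),
\qquad \xi\in T_h:=[-\pi/h,\pi/h]^d,
\]
satisfies Parseval's identity $\int_{T_h}|\cF_hu|^2=\|u\|_h^2$. It turns
$-\Delta_h$ into multiplication by
\begin{equation}\label{eq:symbol}
\sigma_h(\xi):=\frac4{h^2}\sum_{i=1}^d\sin^2\frac{h\xi_i}2
\ \ge\ \frac4{\pi^2}|\xi|^2,\qquad \xi\in T_h.
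\end{equation}
In every dimension the rescaled field is
\[
\Phi_h(x):=\kappa h^{(4-d)/2}\varphi_{x/h},\qquad x\in h\Z^d.
\]
Since $\Delta_h\Phi_h(x)=h^{-d/2}\Delta_1\varphi_{x/h}$, in finite volume we
have $H(\varphi)=\frac12\|\Delta_h\Phi_h\|_h^2$.

\section{Convergence of variances in finite volume}\label{sec:var}

\subsection{Discretisation set-up}
Let $D\subset\R^d$ be a bounded Lipschitz domain, and fix an integer $L$ with
$\overline D\subset(-L,L)^d$. Let $R_h\subset\overline D\cap h\Z^d$ be any sets
such that
\begin{equation}\label{eq:exhaust}
\text{for each compact $A\subset D$, one has $A\cap h\Z^d\subset R_h$ for all
small $h$.}
\end{equation}
Until the end of Section~\ref{sec:high}, $\varphi$ is the MM on $h^{-1}R_h$.
Thus $\Phi_h$ takes values in the space $E_h$ of grid functions vanishing
outside $R_h$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
For $u\in E_h$ one has $\|u\|_h\le4L^2\|\Delta_hu\|_h$.
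\end{lemma}

\begin{proof}
Put $\nabla_iu:=(u(\cdot+he_i)-u)/h$. The functions $u$ and $u(\cdot+2Le_1)$
have disjoint supports, so telescoping over $2L/h$ steps gives
$\|u\|_h\le\|u(\cdot+2Le_1)-u\|_h\le2L\|\nabla_1u\|_h$. Moreover
$\|\nabla_1u\|_h^2\le\sum_i\|\nabla_iu\|_h^2=-\la u,\Delta_hu\ra_h
\le\|u\|_h\|\Delta_hu\|_h$.
\end{proof}

In particular $u\mapsto\|\Delta_hu\|_h$ is a Euclidean norm on $E_h$, and
$\Phi_h$ is the standard Gaussian vector for this norm. Hence, for a linear
functional $\ell$ on $E_h$, the variable $\ell(\Phi_h)$ is a centered Gaussian
with
\begin{equation}\label{eq:var}
\sqrt{\var\,\ell(\Phi_h)}=\max_{u\in K_h}\ell(u),\qquad
K_h:=\{u\in E_h:\|\Delta_hu\|_h\le1\}.
\end{equation}

The continuum counterpart of $E_h$ is $H_0^2(D)$, the closure of
$C_c^\infty(D)$ in $H^2(\R^d)$. We give it the equivalent norm
$\|\Delta u\|_{L^2}=\|\nabla^2u\|_{L^2}$, call its closed unit ball $K$, and
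write $\|\ell\|_{-2}:=\sup_{u\in K}\ell(u)$ for the dual norm. The following
classical fact is proved in Appendix~\ref{app}.

\begin{fact}\label{fact:support}
If $u\in L^2(\R^d)$ vanishes a.e.\ outside $\overline D$, and its
distributional Laplacian on $\R^d$ belongs to $L^2(\R^d)$, then
$u\in H_0^2(D)$.
\end{fact}

\subsection{Passage to the limit}
We write $u_h\wto u$ if $\bar u_h$ converges to $u$ weakly in $L^2(\R^d)$.

\begin{proposition}\label{prop:var}
Let $\ell_h$ be linear functionals on $E_h$, and let $\ell$ be a bounded linear
functional on $H_0^2(D)$. Suppose that, along every sequence $h\to0$,
\begin{equation}\label{eq:hyp}
u_h\in K_h,\quad u\in K,\quad u_h\wto u
\qquad\Longrightarrow\qquad \ell_h(u_h)\to\ell(u).
\end{equation}
Then $\var\,\ell_h(\Phi_h)\to\|\ell\|_{-2}^2$, and so
$\ell_h(\Phi_h)\dto\mathcal N(0,\|\ell\|_{-2}^2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:var} we must show that $m_h:=\max_{K_h}\ell_h$ tends to
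$\sup_K\ell$. Note that for $g\in C_c^\infty(\R^d)$ the step extensions of $g$
and $\Delta_hg$ converge to $g$ and $\Delta g$, uniformly and in $L^2(\R^d)$.

\emph{Lower bound.} Let $v\in C_c^\infty(D)$ with $\|\Delta v\|_{L^2}<1$. By
\eqref{eq:exhaust} and the preceding remark, the restriction of $v$ to the grid
lies in $K_h$ for small $h$. So \eqref{eq:hyp} gives $\liminf m_h\ge\ell(v)$.
Such $v$ are dense in $K$, whence $\liminf m_h\ge\sup_K\ell$.

\emph{Upper bound.} Choose $u_h\in K_h$ with $\ell_h(u_h)=m_h$, and a sequence
along which $m_h$ tends to its upper limit. By Lemma~\ref{lem:poincare} the
$\bar u_h$ are bounded in $L^2(\R^d)$, so along a subsequence $u_h\wto u$. The
limit vanishes outside $\overline D$, because $\bar u_h$ is supported within
distance $\sqrt d\,h$ of $\overline D$. For every $g\in C_c^\infty(\R^d)$,
summation by parts on the whole grid gives
\[
\Big|\int_{\R^d}u\,\Delta g\Big|=\lim|\la u_h,\Delta_hg\ra_h|
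=\lim|\la\Delta_hu_h,g\ra_h|\le\lim\|g\|_h=\|g\|_{L^2}.
\]
Thus $\Delta u\in L^2(\R^d)$ with norm at most $1$, and $u\in K$ by
Fact~\ref{fact:support}. Now \eqref{eq:hyp} yields
$\limsup m_h=\ell(u)\le\sup_K\ell$.
\end{proof}

\section{Convergence in \texorpdfstring{$d=2,3$}{d=2,3}}\label{sec:low}

\subsection{Description of the limiting field}
For $d\le3$ the space $H^2(\R^d)$ embeds in the bounded continuous functions.
So the evaluation $\delta_t$ at $t\in\R^d$ is a bounded functional on
$H_0^2(D)$. Its Riesz representative is the Green's function $G_D(t,\cdot)$,
that is, the weak solution in $H_0^2(D)$ of $\Delta^2G_D(t,\cdot)=\delta_t$.
Consequently, for points $t_1,\dots,t_n$ and reals $a_1,\dots,a_n$,
\begin{equation}\label{eq:green}
\Big\|\sum_ka_k\delta_{t_k}\Big\|_{-2}^2=\sum_{k,l}a_ka_lG_D(t_k,t_l).
\end{equation}

Cut each grid cell $x+[0,h]^d$ into the $d!$ simplices on which the coordinates
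of $t-x$ have a given order. For a grid function $u$, let $I_hu$ be the
continuous function on $\R^d$ that equals $u$ on the grid and is affine on each
simplex. The vertices of a simplex form a grid path with one step in each
coordinate direction. Hence, on each simplex, every partial derivative of
$I_hu$ is a difference quotient of $u$ along a grid edge. We set
$\Psi_N:=I_h\Phi_h$. For $D=(-1,1)^d$ and $R_h=D\cap h\Z^d$ this is exactly the
interpolated field of \citet{CDH}.

\begin{theorem}[Scaling limit in $d=2,3$]\label{thm:low}
Let $d\in\{2,3\}$. There is a continuous centered Gaussian process $\Psi$ with
covariance $G_D$ such that $\Psi_N\dto\Psi$ in $C(\overline D)$. Almost surely,
$\Psi$ is $\eta$-H\"older continuous for all $\eta\in(0,2-d/2)$.
\end{theorem}

An affine function on a simplex is largest at a vertex, so the continuous
mapping theorem gives the limit of the maximum.

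\begin{corollary}
For $d\in\{2,3\}$, $D=(-1,1)^d$ and $R_h=D\cap h\Z^d$, one has
\[
\kappa N^{(d-4)/2}\max_{x\in[-N,N]^d\cap\Z^d}\varphi_x
\ \dto\ \max_{t\in\overline D}\Psi(t).
\]
\end{corollary}

\subsection{Proof of the scaling limit (Theorem~\ref{thm:low})}
Both tightness and finite dimensional convergence come from one deterministic
bound, a discrete form of the Sobolev embedding.

\begin{lemma}\label{lem:holder}
Let $0<\eta<2-d/2$. Then $|I_hu(t)-I_hu(s)|\le C|t-s|^\eta$ for all $u\in K_h$
and $s,t\in\R^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol} and Lemma~\ref{lem:poincare},
\[
\int_{T_h}(1+|\xi|^2)^2|\cF_hu(\xi)|^2\dd\xi\le C\|u-\Delta_hu\|_h^2\le C.
\]
Let $x,y$ be grid points. Fourier inversion, the bound
$|\e^{\iota a}-\e^{\iota b}|\le2|a-b|^\eta$ and the Cauchy--Schwarz inequality
give
\[
|u(x)-u(y)|^2\le C|x-y|^{2\eta}\int_{\R^d}
\frac{|\xi|^{2\eta}}{(1+|\xi|^2)^2}\dd\xi\le C|x-y|^{2\eta},
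\]
since $4-2\eta>d$. Applied to grid edges, this shows that $I_hu$ is Lipschitz
with constant $Ch^{\eta-1}$, which settles the case $|t-s|\le h$. If $|t-s|>h$,
replace $t$ and $s$ by nearest grid points $x$ and $y$. This changes the values
of $I_hu$ by at most $Ch^\eta\le C|t-s|^\eta$, and
$|x-y|\le(1+\sqrt d)|t-s|$.
\end{proof}

\subsubsection{Tightness and H\"older continuity}
We use Kolmogorov's criterion in the following form.

\begin{fact}[{\citealp[Corollary~16.9]{Kallenberg}}]\label{fact:kolm}
Let $X_n$ be continuous real processes on $\R^d$ with $(X_n(0))_n$ tight.
Suppose that $\E|X_n(t)-X_n(s)|^p\le C|t-s|^{d+b}$ for some $p,b>0$ and all
$n,s,t$. Then $(X_n)_n$ is tight for locally uniform convergence, and its limit
points are a.s.\ locally H\"older continuous with every exponent below $b/p$.
\end{fact}

Apply \eqref{eq:var} to $\ell(u)=I_hu(t)-I_hu(s)$. By Lemma~\ref{lem:holder},
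the centered Gaussian $\Psi_N(t)-\Psi_N(s)$ has standard deviation at most
$C|t-s|^\eta$. Therefore
\[
\E|\Psi_N(t)-\Psi_N(s)|^p\le C_p|t-s|^{\eta p},\qquad p\ge1.
\]
As $\Psi_N(Le_1)=0$, this also shows that $(\Psi_N(0))_N$ is tight. By
Fact~\ref{fact:kolm} with $p>d/\eta$, the sequence $(\Psi_N)_N$ is tight, and
its limit points are H\"older continuous on $\overline D$ with every exponent
below $\eta-d/p$. Letting $p\to\infty$ and $\eta\uparrow2-d/2$ gives the stated
range of exponents.

\subsubsection{Finite dimensional convergence}\label{sec:fdd}
We check \eqref{eq:hyp} for $\ell_h(u):=\sum_ka_kI_hu(t_k)$ and
$\ell:=\sum_ka_k\delta_{t_k}$. Let $u_h\in K_h$ with $u_h\wto u\in K$. The
functions $I_hu_h$ vanish outside $[-L,L]^d$ and are equicontinuous by
Lemma~\ref{lem:holder}. By the Arzel\`a--Ascoli theorem they are relatively
compact in the uniform norm. The same lemma gives
$|I_hu_h-\bar u_h|\le Ch^\eta$, so their only possible limit point is $u$.
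Hence $I_hu_h\to u$ uniformly, and \eqref{eq:hyp} holds.

Proposition~\ref{prop:var} and \eqref{eq:green} now give
\[
\sum_ka_k\Psi_N(t_k)\ \dto\
\mathcal N\Big(0,\sum_{k,l}a_ka_lG_D(t_k,t_l)\Big).
\]
So every limit point of the tight sequence $(\Psi_N)_N$ is a centered Gaussian
process with covariance $G_D$. This proves both the existence of $\Psi$ and the
convergence. \qed

\section{Convergence in finite volume in \texorpdfstring{$d\ge4$}{d>=4}}
\label{sec:high}

From now on $d\ge4$, and in this section the boundary of $D$ is smooth.

\subsection{Description of the limiting field}
The embedding $H_0^2(D)\subset L^2(D)$ is compact. By the spectral theorem,
$L^2(D)$ has an orthonormal basis of functions $w_j\in H_0^2(D)$ with
$\Delta^2w_j=\lambda_jw_j$ in $D$, where
$0<\lambda_1\le\lambda_2\le\dots\to\infty$. The functions
$\lambda_j^{-1/2}w_j$ form an orthonormal basis of $H_0^2(D)$. For $s\ge0$ let
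$\cH^s$ consist of those $f\in L^2(D)$ for which $\|f\|_s$ is finite, and let
$\cH^{-s}$ be its dual. The two norms are
\[
\|f\|_s^2:=\sum_j\lambda_j^{s/2}\la f,w_j\ra_{L^2}^2,\qquad
\|\psi\|_{-s}^2=\sum_j\lambda_j^{-s/2}(\psi,w_j)^2,
\]
with round brackets denoting duality. Since $\cH^2=H_0^2(D)$ isometrically, this
agrees with the earlier meaning of $\|\cdot\|_{-2}$. The continuum membrane
model is
\[
\psi_D:=\sum_j\lambda_j^{-1/2}Z_jw_j,
\]
where the $Z_j$ are independent standard Gaussians.

The next lemma is the Sobolev embedding for these spaces. It is the only place
where smoothness of the boundary is used.

\begin{lemma}\label{lem:embed}
For $s>d/2$ the space $\cH^s$ embeds continuously in $C(\overline D)$, and
\begin{equation}\label{eq:delta}
\sup_{x\in\overline D}\sum_j\lambda_j^{-s/2}w_j(x)^2<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Recall elliptic regularity \citep[Corollary~2.21]{GGS}: if $w\in H_0^2(D)$ and
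$\Delta^2w\in H^m(D)$ for an integer $m\ge0$, then $w\in H^{m+4}(D)$ and
$\|w\|_{H^{m+4}(D)}\le C\|\Delta^2w\|_{H^m(D)}$. Applying this $k$ times to a
finite linear combination $f$ of the $w_j$, we get
\[
\|f\|_{H^{4k}(D)}\le C\|\Delta^{2k}f\|_{L^2(D)}=C\|f\|_{4k}.
\]
By density, $\cH^s$ embeds in $H^s(D)$ for $s=0,4,8,\dots$ Both families are
interpolation scales \citep[Chapter~1]{LM}, so the same holds for all $s\ge0$.
For $s>d/2$ the space $H^s(D)$ embeds in $C(\overline D)$. The evaluations
$\delta_x$, $x\in\overline D$, are then bounded in $\cH^{-s}$, and the sum in
\eqref{eq:delta} is $\|\delta_x\|_{-s}^2$.
\end{proof}

Integrating \eqref{eq:delta} over $D$ gives $\sum_j\lambda_j^{-s/2}<\infty$ for
$s>d/2$. Hence $\E\|\psi_D\|_{-s}^2=\sum_j\lambda_j^{-(s+2)/2}$ is finite, and
$\psi_D\in\cH^{-s}$ a.s., as soon as $s>(d-4)/2$.

The discrete field acts on $f\in C(\overline D)$ by
\[
(\psi_h,f):=\la\Phi_h,f\ra_h
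=\kappa h^{(d+4)/2}\sum_{x\in R_h}\varphi_{x/h}f(x).
\]
By Lemma~\ref{lem:embed}, $\psi_h$ is a random element of $\cH^{-s}$ for
$s>d/2$.

\begin{theorem}[Scaling limit in $d\ge4$]\label{thm:high}
For every $s>d/2$ one has $\psi_h\dto\psi_D$ in $\cH^{-s}$ as $h\to0$.
\end{theorem}

\begin{remark}
Let us compare this with the statement in \citet{CDH}. There $R_h$ is the set
of grid points $x$ such that all grid points within two steps of $x$ lie in
$\overline D$. This choice satisfies \eqref{eq:exhaust}. Their negative space
is defined as the dual of the closure of $C_c^\infty(D)$ in $\cH^s$.
Restriction of functionals maps $\cH^{-s}$ continuously to that dual, so
Theorem~\ref{thm:high} gives convergence there too. Finally, they assume
\[
s>s_d:=\frac d2+2\left(\left\lceil\frac{\lfloor d/2\rfloor+1}4\right\rceil
+\left\lceil\frac{\lfloor d/2\rfloor+6}4\right\rceil-1\right)\ge\frac d2+4.
\]
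In $d=4$, for instance, the condition $s>6$ is replaced by $s>2$.
\end{remark}

\subsection{Proof of the scaling limit (Theorem~\ref{thm:high})}

\subsubsection{Convergence of the marginals}
Let $f\in\cH^s\subset C(\overline D)$, and extend it to a continuous function
with compact support in $\R^d$. Its step extensions converge to $f$ strongly in
$L^2(\R^d)$. So $u_h\wto u\in K$ implies $\la u_h,f\ra_h\to\int_Duf$, which is
\eqref{eq:hyp}. By Proposition~\ref{prop:var},
\begin{equation}\label{eq:marginal}
(\psi_h,f)\ \dto\
\mathcal N\Big(0,\sum_j\lambda_j^{-1}\la f,w_j\ra_{L^2}^2\Big),
\end{equation}
and the right-hand side is the law of $(\psi_D,f)$.

\subsubsection{Tightness}
By \eqref{eq:var}, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:poincare}, we have
$\var(\psi_h,f)\le Ch^d\sum_{x\in R_h}f(x)^2$ with $C$ independent of $f$. Fix
$r\in(d/2,s)$. Then \eqref{eq:delta} and $h^d|R_h|\le(2L)^d$ give
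\[
\E\|\psi_h\|_{-r}^2=\sum_j\lambda_j^{-r/2}\,\var(\psi_h,w_j)
\le Ch^d\sum_{x\in R_h}\sum_j\lambda_j^{-r/2}w_j(x)^2\le C.
\]
Bounded subsets of $\cH^{-r}$ are relatively compact in $\cH^{-s}$, because
$\lambda_J\to\infty$ and
\[
\sum_{j\ge J}\lambda_j^{-s/2}(\psi,w_j)^2
\le\lambda_J^{-(s-r)/2}\|\psi\|_{-r}^2.
\]
By Markov's inequality, $(\psi_h)_h$ is thus tight in the separable Hilbert
space $\cH^{-s}$. By \eqref{eq:marginal} every limit point has the
characteristic functional of $\psi_D$, and hence its law. \qed

\section{Convergence in infinite volume in \texorpdfstring{$d\ge5$}{d>=5}}
\label{sec:inf}

\subsection{Description of the limiting field}
Let $d\ge5$, and let $\Gamma$ be the Green's function of simple random walk on
$\Z^d$. The infinite volume MM is the centered Gaussian field $\varphi$ with
covariance $\sum_z\Gamma(x,z)\Gamma(z,y)$. It is the weak limit of the models
on growing boxes \citep[Proposition~1.2.3]{Kurt}. The numbers $\Gamma(0,x)$ are
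the Fourier coefficients of $1/\mu$, where
$\mu(\theta):=d^{-1}\sum_i(1-\cos\theta_i)$, and $1/\mu$ is square integrable
on $[-\pi,\pi]^d$ because $d\ge5$. Since $\mu(h\xi)=\kappa h^2\sigma_h(\xi)$,
Parseval's identity and the substitution $\theta=h\xi$ give
\begin{equation}\label{eq:cov}
\E[\Phi_h(x)\Phi_h(y)]=(2\pi)^{-d}\int_{T_h}
\frac{\e^{\iota(x-y)\cdot\xi}}{\sigma_h(\xi)^2}\dd\xi.
\end{equation}

For $f$ in the Schwartz space $\cS$ put $(\psi_N,f):=\la\Phi_h,f\ra_h$. By
stationarity, $\sum_x(1+|x|)^{-d-1}|\Phi_h(x)|$ has a finite second moment.
Hence $\psi_N$ belongs a.s.\ to the space $\cS^*$ of tempered distributions,
and $(\psi_N,f)$ is a centered Gaussian.

With $\widehat f(\xi):=(2\pi)^{-d/2}\int\e^{-\iota x\cdot\xi}f(x)\dd x$, define
\[
q(f):=\|(-\Delta)^{-1}f\|_{L^2(\R^d)}^2
=\int_{\R^d}\frac{|\widehat f(\xi)|^2}{|\xi|^4}\dd\xi
\le C\big(\|f\|_{L^1}^2+\|f\|_{L^2}^2\big).
\]
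This nonnegative quadratic form is continuous on $\cS$. The Bochner--Minlos
theorem therefore provides a random element $\psi$ of $\cS^*$ with
$(\psi,f)\sim\mathcal N(0,q(f))$ for all $f\in\cS$.

\begin{theorem}[Scaling limit in $d\ge5$]\label{thm:inf}
One has $\psi_N\dto\psi$ for the strong topology of $\cS^*$.
\end{theorem}

\subsection{Proof of the scaling limit (Theorem~\ref{thm:inf})}
As in \citet{CDH}, we use L\'evy's continuity theorem on $\cS^*$.

\begin{fact}[{\citealp{Fernique}; \citealp[Corollary~2.4]{BDW}}]
Let $X_n$ and $X$ be random elements of $\cS^*$. If $(X_n,f)\dto(X,f)$ for
every $f\in\cS$, then $X_n\dto X$ for the strong topology.
\end{fact}

It remains to show that $\var(\psi_N,f)\to q(f)$. By \eqref{eq:cov},
\[
\var(\psi_N,f)=\int_{T_h}\frac{|\cF_hf(\xi)|^2}{\sigma_h(\xi)^2}\dd\xi.
\]
The Riemann sums $\cF_hf(\xi)$ are bounded uniformly in $h$ and $\xi$, and they
converge to $\widehat f(\xi)$. Also $\sigma_h(\xi)\to|\xi|^2$. Fix $M>0$. By
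\eqref{eq:symbol} the integrand is at most $C|\xi|^{-4}$, which is integrable
on $\{|\xi|\le M\}$. By dominated convergence, the contribution of this ball
tends to $\int_{|\xi|\le M}|\xi|^{-4}|\widehat f(\xi)|^2\dd\xi$. By
\eqref{eq:symbol} and Parseval's identity, the rest of $T_h$ contributes at
most $CM^{-4}\|f\|_h^2\le CM^{-4}$. Letting $M\to\infty$ finishes the proof.
\qed

\appendix
\section{Sobolev functions supported in
\texorpdfstring{$\overline D$}{the closure of D}}\label{app}

We recall the usual argument by translation; compare
\citet[Theorem~5.29]{AF}.

\begin{proof}[Proof of Fact~\ref{fact:support}]
The hypothesis gives $(1+|\xi|^2)\widehat u\in L^2(\R^d)$, so
$u\in H^2(\R^d)$. Near each boundary point, $D$ is the region on one side of a
graph. We can therefore cover $\overline D$ by finitely many open sets $U_k$
and choose vectors $v_k$ such that
\[
(\overline D\cap U_k)+tv_k\subset D\qquad\text{for all small }t>0,
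\]
taking $v_k=0$ when $U_k\subset D$. Let $\chi_k\in C_c^\infty(U_k)$ have sum
$1$ on $\overline D$. For small $t>0$ the function
$u^t:=\sum_k(\chi_ku)(\cdot-tv_k)$ lies in $H^2(\R^d)$ and has compact support
in $D$. By mollification it belongs to $H_0^2(D)$. Translation is continuous in
$H^2(\R^d)$, so $u^t\to\sum_k\chi_ku=u$ as $t\downarrow0$. Hence
$u\in H_0^2(D)$.
\end{proof}

\end{document}
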